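# Full-Contrast Interference of Many Fermions in Time of Flight

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contrast of a two-fermion Hanbury Brown–Twiss fringe measures the indistinguishability of the pair. We construct its counterpart for any even number $N$ of fermions released from one fixed array of optical tweezers. A phase computed from each time-of-flight image has an exactly sinusoidal distribution. The contrast deficit of this fringe equals the $N$-body infidelity up to factors independent of $N$, for arbitrary internal states, including entangled ones. Counting events at the dark fringe certifies infidelity below $\epsilon$ with $O(\epsilon^{-3/2})$ images, again independently of $N$. We prove that the exponent $3/2$ cannot be improved in time of flight, and that an equally spaced chain needs at least of order $\sqrt N\,\epsilon^{-3/2}$ images.

---

Identical particles become correlated without interacting, because the amplitudes for exchanging them interfere. Any information that labels a particle weakens this interference. For $N$ particles the relevant figure of merit is

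$$F=\operatorname{tr}(\rho P_{\rm sym}),\tag{1}$$

where $\rho$ is the joint state of all unresolved degrees of freedom and $P_{\rm sym}$ projects onto the permutation-symmetric subspace. The infidelity $1-F$ bounds the error of every experiment that is blind to these degrees of freedom [2–4].

Preiss *et al.* [1] released two $^6$Li atoms from optical tweezers and recorded a fringe of 79(2)% contrast in their relative momentum. With three atoms they also detected intrinsic third-order correlations. Single-atom momentum imaging has since been extended to two dimensions [5], and antibunching has been observed at higher orders [6].

Obtaining $F$ at large $N$ is harder. The mean pair contrast fixes $1-F$ only up to a factor of order $N$ [7], and the general pair-based method of Ref. [8] has a cost polynomial in $N$. Costs independent of $N$ are known with engineered interferometers [3,4,9]. The strongest of these results, by Robbio *et al.* [4], uses $O(1/\epsilon)$ runs. It requires a fixed Fourier interferometer for separable internal states and a randomly reconfigured one for general states.

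Here we show that free expansion from one fixed array also achieves a cost independent of $N$, for all internal states. We determine the optimal cost of such a measurement. The results are theoretical, and all proofs are in the Methods.

Place $N=2p$ tweezers in two rows, at the mirror-image positions

$$\mathbf R_{j,\pm}=\pm(a\,t_j,\ b/2),\qquad j=1,\dots,p.\tag{2}$$

The integers $t_j$ form a $B_h$ set with $h\ge3$: a sum of $h$ of them, with repetition allowed, determines its terms. For every prime power $q$ there is such a set of $q$ integers in $[1,q^h]$ [10]. An array of length $O(N^3a)$ therefore suffices for $h=3$.

Each tweezer holds one fermion, confined to its own $a\times b$ lattice cell. Spin and motion within the cell count as internal degrees of freedom, and their joint state $\rho$ is arbitrary. The atoms expand without interacting, and an image records their momenta $\mathbf k_1,\dots,\mathbf k_N$.

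From an image, form the matrix $V_{m\nu}=e^{-i\mathbf k_m\cdot\mathbf R_\nu}$, where $\nu$ runs over the sites. Let $\Sigma$ be the diagonal matrix with entries $+1$ for the upper row and $-1$ for the lower row. For a randomly chosen atom $m$, define $\chi\in[0,\pi]$ by

$$\cot\frac{\chi}{2}=\left|(V\Sigma V^{-1})_{mm}\right|.\tag{3}$$

This takes one matrix inversion. The value $\chi=0$ lies on a node of the Slater determinant $\det V$. For $N=2$, $\chi$ is the relative momentum times the tweezer separation, folded into $[0,\pi]$, which is the variable measured in Ref. [1].

**Result 1 (the fringe).** *For every $\rho$, the phase has the distribution*

$$\mathcal P(\chi)=\frac{1-C\cos\chi}{\pi},\tag{4}$$

*and its contrast satisfies*

$$c\,(1-F)\ \le\ 1-C\ \le\ 2\,(1-F).\tag{5}$$

*The constant $c\in(0,1]$ does not depend on $\rho$ and has the following properties.*

*(a) There are absolute constants $c_0>0$ and $N_0$ such that $c=c_0$ is valid for all arrays (2) with $N\ge N_0$. Every smaller array also has some $c>0$. Hence, if one array is chosen for each even $N$, a single $c$ serves for all $N$.*

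*(b) For every $\eta>0$, the value $c=\tfrac12-\eta$ is valid once $h$ and $N$ exceed thresholds that depend only on $\eta$.*

The fringe thus has full contrast exactly when all $N$ atoms are indistinguishable. In the limit (b) it gives $2C-1\le F\le(1+C)/2$. One distinguishable atom lowers the contrast by a finite amount, however many other atoms are present.

To see why, imagine detecting the atoms one at a time. In the ideal state, each detection excludes one mode, and the remaining atoms fill exactly the modes that are left. The last atom then occupies a known mode and shows a perfect fringe. We show that a defect is passed on to the remaining atoms at each detection. The probability that it is accidentally repaired when $r$ atoms remain is $O(r^{-3/2})$, which is summable.

Testing the conditional state of a last subsystem is the idea behind the shadow overlap of Huang, Preskill and Soleimanifar [11], and it has been applied to Slater determinants [12]. Size-independent versions are known for generic qubit states with several measurement bases [13]. In the present problem the target is a specific state, and every atom undergoes the same fixed measurement.

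The ideal distribution vanishes quadratically at $\chi=0$, so the dark fringe gives a test with little background.

**Result 2 (certification).** *Let $0<\epsilon\le1/2$, $0<\delta<1/4$ and $\alpha=\sqrt{c\epsilon}$. Record*

$$M\ge 41\,(c\epsilon)^{-3/2}\ln(1/\delta)\tag{6}$$

*independent images, and accept if fewer than $M\alpha^3/2\pi$ of them have $\chi\le\alpha$. With probability at least $1-\delta$, a source with $1-F\ge\epsilon$ is rejected and a source with $1-F\le c\epsilon/24$ is accepted.*

No other analysis of the images can improve this scaling. Consider any array on a lattice. Let $\xi_\nu$ be the site coordinates along a lattice axis, measured from their mean and not all zero. Let $K=N\sum\xi_\nu^4/(\sum\xi_\nu^2)^2$ be their kurtosis.

**Result 3 (limits of time of flight).** *For $\epsilon$ and $\delta$ as above, any test that distinguishes $F=1$ from $F\le1-\epsilon$ with both error probabilities at most $\delta$ needs*

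$$M\ge\frac{\ln(1/4\delta)}{8\sqrt K\,\epsilon^{3/2}}\tag{7}$$

*images. For an equally spaced chain it needs*

$$M\ge\frac{\sqrt N\,\ln(1/4\delta)}{100\,\epsilon^{3/2}}.\tag{8}$$

The array (2) has $K=1$ across the rows. Its optimal cost is therefore $\Theta(\epsilon^{-3/2}\ln(1/\delta))$ for small $\delta$, uniformly in $N$. Equation (8) shows that the choice of geometry is essential. Equation (7) shows that the $1/\epsilon$ scaling of interferometers [4] is out of reach for any fixed lattice array in time of flight.

These are scaling results. We have not optimized $c_0$, and the thresholds supplied by the proof lie far above present atom numbers. For a given small array, the best $c$ is the solution of a finite eigenvalue problem, which we have not evaluated. The scheme needs all $N$ atoms to be detected, with a momentum resolution that is polynomially fine in $N$ and $\epsilon$. An odd number of atoms can be certified by adding one more, since a subset has at least the $F$ of the whole. Natural next steps are to compute $c$ for small arrays and to include atom loss.

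## Methods

### Detection Model

#### Site state

The one-atom Hilbert space is a product of a site factor and an internal factor. Lattice translations act only on the first. Momenta modulo the reciprocal lattice therefore probe only the reduced site state $\tau$ on $(\mathbb C^N)^{\otimes N}$.

We label the atoms in random order, and $\tau$ commutes with their permutations. The antisymmetric subspace of $(\mathbb C^N)^{\otimes N}$ is spanned by the Slater determinant $\tau_0$. Overall antisymmetry makes its weight equal to $F$. Hence

$$\tau=F\tau_0+(1-F)\tau',\tag{9}$$

with $\tau'$ permutation invariant and orthogonal to $\tau_0$.

Put $\theta=ak_x$, $\kappa=bk_y/2$ and $\varphi_j=\kappa+t_j\theta$. Combining each site with its mirror image turns a row of $V$ into the real vector

$$v=\sqrt2\,(\cos\varphi_1,\sin\varphi_1,\dots,\cos\varphi_p,\sin\varphi_p).$$

One detection is the generalized measurement $vv^T d\mu$, with $\mu$ uniform in $(\theta,\kappa)$ and $E_\mu vv^T=1$. We write $\mathbb E$ for averages over the actual outcomes. Because $v$ is real, a one-atom state enters only through its real part, which is a mixture of real unit vectors.

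#### Moments

To a real vector $w$ associate $\hat w\in\mathbb C^p$, with $\hat w_j=w_{2j-1}-iw_{2j}$, and the polynomial $W(\theta)=\sum_j\hat w_je^{it_j\theta}$. Then $w\cdot v=\sqrt2\,\mathrm{Re}(e^{i\kappa}W)$. For any complex matrix $A$, with Frobenius norm $\|A\|$, and real unit vectors $w,u$,

$$E_\mu|v^TAv-\operatorname{tr}A|^2\le2\|A\|^2,\tag{10}$$

$$E_\mu|W|^6\le6,\qquad E_\mu(w\cdot v)^6\le15,\tag{11}$$

$$E_\mu(w\cdot v)^2(u\cdot v)^2\ge\tfrac14.\tag{12}$$

Equation (10) is Parseval's identity in the site basis, where each nonzero difference of sites occurs at most twice. For Eq. (11), each frequency of $W^3$ comes from at most six ordered triples, and $\cos^6$ has mean $5/16$.

For Eq. (12), let $U$ be the polynomial of $u$. The average over $\kappa$ is at least $|WU|^2/2$. As in Bombieri's inequality for products of polynomials,

$$E_\mu|WU|^2\ge\tfrac14\sum_{j,l}|\hat w_j\hat u_l+\hat w_l\hat u_j|^2=\tfrac12\left(1+|\hat w^\dagger\hat u|^2\right)\ge\tfrac12 .$$

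### Analysis of the Fringe

#### Persistence of defects

When $r$ atoms remain undetected, let $S$ be the orthogonal complement of the $N-r$ recorded vectors. It has dimension $r$ almost surely, since $\det V$ is a nonzero trigonometric polynomial.

Let $Q$ project onto $S$, and let $P$ project onto the Slater determinant filling $S$. The conditional state $\tau_r$ of the remaining atoms is permutation invariant. Define

$$q_r=\mathbb E\,[1-\operatorname{tr}\tau_rP].$$

The next detection replaces $Q$ by $Q-\tilde v\tilde v^T$, where $\tilde v=Qv/\sqrt x$ and $x=|Qv|^2$. If $P'$ is the new Slater projector, then

$$q_{r-1}=\mathbb E\,[1-\operatorname{tr}\tau_rT],\qquad T=E_\mu[vv^T\otimes P']\le1 .$$

The operator $T$ is supported on $\mathbb C^N\otimes\Lambda^{r-1}S$, whose projector we call $\Pi$. Identify this space isometrically with the matrices $A=AQ$, by mapping $ws^T$ to one atom in $w$ and a filled $S$ with a hole in $s$. The Slater determinant becomes $Q/\sqrt r$, and

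$$\langle A,TA\rangle=E_\mu z,\qquad z=|v^TAv|^2/x .$$

Since $\langle Q,TA\rangle=E_\mu v^TAv=\operatorname{tr}A$, we have $TP=P$. In particular, all $q_r$ vanish for $\tau_0$.

Now let $\operatorname{tr}A=0$ and $\|A\|=1$. Then $z\le v^TAA^\dagger v$. Equation (10) gives $E_\mu z^2\le3$, $E_\mu zx\le2$ and $E_\mu(x-r)^2\le2r$. Therefore

$$rE_\mu z=E_\mu zx+E_\mu z(r-x)\le2+\sqrt{6r},$$

and so

$$T\le P+\lambda_r(\Pi-P),\qquad\lambda_r=\min(1,4/\sqrt r).\tag{13}$$

By permutation invariance we may average $\Pi$ over the choice of the singled-out atom. The average preserves the number of atoms outside $S$, so we treat each number separately.

- With two or more atoms outside, the average vanishes.
- With exactly one outside, it is at most $1/r$, because the $r$ projectors have orthogonal ranges.
- On $S^{\otimes r}$, it is the mean of the antisymmetrizers of $r-1$ atoms and is central in the group algebra. By the branching rule, it equals $1$ on the sign representation, $1/(r-1)$ on the $(r-1)$-dimensional representation $(2,1^{r-2})$, and $0$ otherwise.

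It follows that

$$q_{r-1}\ge\Big(1-\frac{\lambda_r}{r-1}\Big)q_r.\tag{14}$$

For $r\ge3$ every factor is at least $1/2$, and the deficits are $O(r^{-3/2})$.

The step $r=2$ needs a separate argument. Here

$$1-T=1\otimes(1-Q)+D,\qquad D=E_\mu[vv^T\otimes\tilde v\tilde v^T]\le1 .$$

The operator $D$ is real and annihilates the antisymmetric vector of $S\otimes S$. Let $B$ be a real symmetric matrix on $S$ with $\|B\|=1$.

If $B$ is semidefinite, then $E_\mu(v^TBv)^2\ge(\operatorname{tr}B)^2\ge1$. Otherwise $v^TBv=(w\cdot v)(u\cdot v)$ with $|w||u|\ge1$, and Eq. (12) gives the lower bound $1/4$. Also $|v^TBv|\le x$, and $E_\mu x^3\le120$ by Eq. (11). The Cauchy–Schwarz inequality then yields

$$\langle B,DB\rangle=E_\mu\frac{(v^TBv)^2}{x}\ge\frac{[E_\mu(v^TBv)^2]^2}{E_\mu x^3}\ge\frac1{1920}.$$

Let $o$ be the weight of $\tau_2$ outside $S\otimes S$, and $s$ its weight in the symmetric part of $S\otimes S$. Exchange symmetry gives $\operatorname{tr}\tau_2[1\otimes(1-Q)]\ge o/2$. The inequality $\|\psi+\phi\|^2\ge\|\psi\|^2/2-\|\phi\|^2$ gives $\operatorname{tr}\tau_2D\ge s/3840-o$. Using $D\ge D/4$, we find

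$$\operatorname{tr}\tau_2(1-T)\ge\frac o4+\frac s{15360},$$

so $q_1\ge q_2/15360$.

The state $\tau'$ has $q_N=1$. Multiplying the steps gives, uniformly in $N$,

$$q_1\ge c_1>0,\qquad q_r\ge1-O(r^{-1/2}),\tag{15}$$

where $c_1$ is an absolute constant.

#### Delocalization

We next show that $S$ spreads over many sites. Fix a coordinate vector $e$ and put $\omega_r=e^TQe$. A detection multiplies $\omega_r$ by $1-y/x$, where $y=(u\cdot v)^2$ and $u=Qe/|Qe|$. If $Qe=0$ there is nothing to prove.

The density of this detection is a mixture of densities $(w\cdot v)^2$. Its averages, written $E'$, satisfy $E'y\ge1/4$, $E'y^2\le15$ and $E'xy\le15r$ by Eqs. (11) and (12) and Hölder's inequality. The variable $\zeta=y/(x+ry)$ obeys $\zeta\le y/x$ and $\zeta\le1/r$, and

$$E'\zeta\ge\frac{(E'y)^2}{E'[y(x+ry)]}\ge\frac1{480r}.$$

For $r\ge\ell=1920$ we have $(1-\zeta)^\ell\le1-\ell\zeta/2$. Hence $\mathbb E\,\omega_{r-1}^\ell\le(1-2/r)\,\mathbb E\,\omega_r^\ell$.

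The product telescopes, and $\omega$ never increases under detection. Thus $\mathbb E\,\omega_r^\ell\le\max(r,\ell)^2/N^2$. A union bound over the $N$ coordinates gives

$$\Pr\big(\max_e\omega_r>\gamma\big)\le\frac{\max(r,\ell)^2}{\gamma^\ell N}.\tag{16}$$

For fixed $r$ and $\gamma$ this tends to zero, uniformly over states and arrays.

#### Shape and contrast

At $r=1$, the space $S$ is spanned by a real unit vector $n$, with associated polynomial $f(\theta)$. As a function of the last momentum,

$$\det V\propto n\cdot v=\sqrt2\,|f|\cos\beta,\qquad\beta=\kappa+\arg f .$$

The right side of Eq. (3) is $|\partial_\kappa\ln\det V|=|\tan\beta|$. Therefore $\cos\chi=-\cos2\beta$.

Let the last atom be in the real state $w$, and write $W\bar f/|f|=X+iY$. Its detection density is $2(X\cos\beta-Y\sin\beta)^2$. At fixed $\theta$, the phase $\beta$ is uniform under $\mu$. Folding onto $\chi$ cancels the cross term and leaves

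$$X^2(1-\cos\chi)+Y^2(1+\cos\chi).$$

Since $E_\mu(X^2+Y^2)=1$, this proves Eq. (4), with

$$1-C=2\,\mathbb E\,E_\mu Y^2.\tag{17}$$

Here $\mathbb E$ includes the mixture over $w$. The function $Y$ is linear in $w$ and vanishes for $w=n$, so $\tau_0$ has $C=1$.

By Eq. (9), $1-C=(1-F)(1-C')$, where $C'\ge-1$ is the contrast of $\tau'$. This gives the upper bound in Eq. (5). It remains to bound $1-C'$ from below.

Take a unit vector $w\perp n$ and set

$$Z=|f|Y=\sum_{j,l}G_{jl}e^{i(t_j-t_l)\theta},\qquad G=\frac{\hat w\hat n^\dagger-\hat n\hat w^\dagger}{2i}.$$

Because $\hat n^\dagger\hat w$ is imaginary, $\|G\|^2\ge1/2$. The nonzero differences $t_j-t_l$ are distinct, and $|G_{jj}|\le|\hat w_j\hat n_j|$. Hence

$$E_\mu Z^2=(\operatorname{tr}G)^2+\sum_{j\ne l}|G_{jl}|^2\ge\tfrac12-\max_j|\hat n_j|^2.\tag{18}$$

Also $E_\mu Z^2|f|^2\le E_\mu|W|^2|f|^4\le6$. Whenever $\max_j|\hat n_j|^2\le1/4$, the Cauchy–Schwarz inequality gives

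$$E_\mu Y^2\ge\frac{(E_\mu Z^2)^2}{E_\mu Z^2|f|^2}\ge\frac1{96}.$$

The mean squared component of $w$ orthogonal to $n$ is $q_1$. Therefore

$$1-C'\ge\frac1{48}\Big[q_1-\Pr\big(\max_j|\hat n_j|^2>\tfrac14\big)\Big].$$

By Eqs. (15) and (16), this is at least $c_0=c_1/96$ for all $N$ above an absolute $N_0$.

For the smaller arrays, suppose that $E_\mu Z^2=0$ for a unit vector $w\perp n$. By Eq. (18), $G$ is diagonal and traceless. It is also nonzero and of rank at most two, so it has exactly two nonzero entries, of opposite sign. Its range contains $\hat n$. Moreover, $\operatorname{tr}G=0$ gives $\hat n^\dagger\hat w=0$, and hence $\hat n^\dagger G\hat n=0$. Thus $\hat n$ has exactly two nonzero entries, of equal modulus.

This happens with probability zero. It is impossible for $N=2$. For larger $N$, the $|\hat n_j|$ are proportional to the moduli of maximal minors of the first $N-1$ rows of $V$, which are nonzero trigonometric polynomials. This settles $N\ge6$. For $N=4$ the two squared moduli are different polynomials, since only the minor retaining both sites $\mathbf R_{2,\pm}$ contains the term $e^{2i(\mathbf k_1-\mathbf k_2)\cdot\mathbf R_{2,+}}$.

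Consequently $C'=1$ would force $q_1=0$, contradicting Eq. (15). The set of states $\tau'$ is compact, so $c>0$ for each array. This proves Result 1(a).

#### Large arrays

Consider any sequence of arrays and states $\tau'$ with $N,h\to\infty$. To prove Result 1(b), it suffices to show $\liminf(1-C')\ge1/2$.

Let $g$ be a standard Gaussian vector in $\mathbb R^N$. Let $L$ be a subspace of fixed dimension with an orthonormal basis whose entries tend to zero uniformly. Write $v_L$ for the coordinates of $v$ in this basis. For a fixed real bounded function $H$ that is continuous almost everywhere, we claim that

$$\big\|E_\mu[vv^TH(v_L)]-E[gg^TH(g_L)]\big\|_{\rm op}\to0.\tag{19}$$

It is enough to test this on an arbitrary sequence of real unit vectors $w$. Pass to a subsequence on which $w_L$ converges, and consider first a monomial in place of $H$.

Once $h$ exceeds the total degree, the $B_h$ property makes the average equal to that for independent phases $\varphi_j$. The second cumulants agree with those of $g$, and the odd ones vanish. A higher cumulant is a sum over $j$ of products of at least four vector entries, at most two of which come from $w$. It tends to zero by the Cauchy–Schwarz inequality.

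Thus the law of $v_L$ under $(w\cdot v)^2d\mu$ converges in moments to its Gaussian counterpart. That law has a density and Gaussian tails, so it is determined by its moments. Weak convergence gives Eq. (19). By Eq. (16), we may therefore replace $v$ by $g$ at any fixed $r$, with error $o(1)$.

We first show that the remaining atoms are unlikely to lie in $S$ without being antisymmetric. Let $\sigma_r$ be the mean weight of atoms 1 and 2 in the symmetric part of $S\otimes S$. For $r\ge3$, detect atom 3. On $S\otimes S$,

$$(Q-\tilde v\tilde v^T)^{\otimes2}\le1-\tfrac12\big[(\tilde v\tilde v^T)_1+(\tilde v\tilde v^T)_2\big].$$

The Gaussian average of $(\tilde g\tilde g^T)_1\otimes(gg^T)_3$ is block diagonal. It equals $1/r$ when atom 3 is outside $S$. It is at least $(1+\mathsf X_{13})/(r+2)$ when atom 3 is inside, where $\mathsf X$ denotes a swap. On states symmetric in atoms 1 and 2, $\mathsf X_{13}+\mathsf X_{23}\ge-1$. Hence

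$$\sigma_{r-1}\le\Big(1-\frac1{2r+4}\Big)\sigma_r+o(1).$$

Starting at an arbitrarily large fixed $r$ shows that $\sigma_r\to0$ for every fixed $r\ge2$. A state in $S^{\otimes r}$ with no symmetric pair is the Slater determinant. So the mean weight on $Q^{\otimes r}-P$, which is at most an $r$-dependent constant times $\sigma_r$, also tends to zero.

The Gaussian version of $T$ is block diagonal as well. It equals $1/r$ on the part of the range of $\Pi$ with the singled-out atom outside $S$. Averaging over that atom supplies a second factor $1/r$. Equation (14) thus improves to

$$q_{r-1}\ge(1-r^{-2})\,q_r-o(1).$$

Since $\prod_{r\ge2}(1-r^{-2})=1/2$, Eq. (15) gives $\liminf q_1\ge1/2$.

Finally, define the rotation $J$ by $\partial_\kappa v=Jv$. We have $C'=-2\,\mathbb E\cos\chi$, where

$$-\cos\chi=\frac{(n\cdot v)^2-(Jn\cdot v)^2}{(n\cdot v)^2+(Jn\cdot v)^2}.$$

Apply Eq. (19) with $L$ spanned by $n$ and $Jn$. The Gaussian average of $-2\cos\chi\;gg^T$ is $nn^T-(Jn)(Jn)^T$. Hence $C'\le1-q_1+o(1)$, which proves Result 1(b).

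### Number of Images

#### Counting dark events

By Eq. (4),

$$\Pr(\chi\le\alpha)=\frac{\alpha-\sin\alpha+(1-C)\sin\alpha}{\pi}.$$

By Eq. (5), this is at least $5\alpha^3/6\pi$ if $1-F\ge\epsilon$. It is at most $\alpha^3/4\pi$ if $1-F\le c\epsilon/24$.

With threshold $\Theta=M\alpha^3/2\pi$, the mean count is therefore at least $5\Theta/3$ or at most $\Theta/2$. The Chernoff bounds on the two errors are $e^{-[2/3-\ln(5/3)]\Theta}$ and $e^{-(\ln2-1/2)\Theta}$. Both are at most $\delta$ under Eq. (6). This proves Result 2.

Independent zero-mean errors of standard deviation $\Delta k$ in each momentum component act as a random unitary $e^{i\mathcal G}$ on the site state. The generator has mean square $\Delta k^2\sum_\nu|\mathbf R_\nu|^2$. Any probability therefore changes by at most $\Delta k(\sum_\nu|\mathbf R_\nu|^2)^{1/2}$. It suffices to keep this well below $\alpha^3$.

#### Lower bound for any array

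Put all atoms in the same on-site orbital. The momenta modulo the reciprocal lattice then carry all information in the image. Compare the spin-polarized state with its mixture, of weight $\epsilon$, with the spin wave

$$\sum_\nu\xi_\nu\,|\!\downarrow\text{ at }\nu\rangle/\|\xi\| .$$

Since $\sum\xi_\nu=0$, the mixture has $F=1-\epsilon$.

Let $\Psi=\det V/\sqrt{N!}$, with positions measured from their mean. Let $\partial_m$ be the derivative in $\mathbf k_m$ along the chosen axis, multiplied by $\sqrt N/\|\xi\|$. Expanding the determinant along the flipped atom gives the two densities

$$\mathcal P_0=|\Psi|^2,\qquad\mathcal P_\epsilon=\frac1N\sum_m\Big[(1-\epsilon)|\Psi|^2+\epsilon|\partial_m\Psi|^2\Big].\tag{20}$$

With normalized integrals, $\int|\Psi|^2=\int|\partial_m\Psi|^2=1$ and $\int|\partial_m^2\Psi|^2=K$.

Put $d^2=\int(\sqrt{\mathcal P_\epsilon}-\sqrt{\mathcal P_0})^2$, which is at most $2\epsilon\le1$. A test with both errors at most $\delta$ requires $(1-d^2/2)^M\le2\sqrt\delta$. Hence

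$$M\ge\frac{\ln(1/4\delta)}{2d^2}.\tag{21}$$

The integrand of $d^2$ is jointly convex and homogeneous in the two densities. We may therefore bound it for a single $m$, and for the real and imaginary parts of $\Psi$ separately. These parts are periodic on an $N$-fold enlarged momentum cell. For either part $u$, with $u'=\partial_mu$,

$$\Big(\sqrt{(1-\epsilon)u^2+\epsilon u'^2}-|u|\Big)^2\le\epsilon^2u^2+\epsilon\,\frac{u'^2}{1+s^2},\qquad s=\frac{u}{\sqrt\epsilon\,u'}.$$

Differentiation gives the identity

$$\frac{u'^2}{1+s^2}=\sqrt\epsilon\,\big(u'^2\arctan s\big)'+\sqrt\epsilon\,u'u''\Big(\frac{s}{1+s^2}-2\arctan s\Big).$$

The function $u'^2\arctan s$ is continuous, periodic and piecewise smooth, so its derivative integrates to zero. The last bracket has modulus at most $\pi$. The Cauchy–Schwarz inequality then gives

$$d^2\le\epsilon^2+\pi\sqrt K\,\epsilon^{3/2}\le4\sqrt K\,\epsilon^{3/2}.$$

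Together with Eq. (21), this proves Eq. (7).

#### Lower bound for a regular chain

For equal spacing, $\Psi\propto\prod_{m<m'}\sin[(\theta_m-\theta_{m'})/2]$. We use the identity familiar from the Sutherland model [14],

$$\cot A\cot B+\cot B\cot\Gamma+\cot\Gamma\cot A=1\quad\text{for }A+B+\Gamma=0 .$$

It reduces Eq. (20) to $\mathcal P_\epsilon/\mathcal P_0=1+\epsilon(\mathcal U-2)$, where

$$\mathcal U=\sum_{m\ne m'}\phi(\theta_m-\theta_{m'}),\qquad\phi(\theta)=\frac{3}{N(N^2-1)\sin^2(\theta/2)} .$$

Normalization shows that $\mathcal U$ has mean $2$ under $\mathcal P_0$.

The ideal correlation functions $\varrho_n$, relative to $d\theta/2\pi$, are principal minors of the positive kernel $\sum_{j=1}^Ne^{ij(\theta-\theta')}$. In particular,

$$\varrho_2(\theta)=2\sum_{j,l}\sin^2\frac{(j-l)\theta}{2}\le\frac{N^2(N^2-1)}3\sin^2\frac\theta2,$$

so $\phi\varrho_2\le N$.

Split $\mathcal U=\mathcal U_<+\mathcal U_>$ according to whether the angular separation is below or above $\vartheta$. The first part has mean at most $N\vartheta/\pi$.

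For the second part, the Hadamard–Fischer inequalities [15] give $\varrho_4(1234)\le\varrho_2(12)\varrho_2(34)$ and $\varrho_3(123)\le\varrho_2(12)\varrho_2(13)/N$. Expanding the square into terms with two, three and four distinct atoms yields

$$\operatorname{Var}\mathcal U_>\le2\int_{\vartheta<|\theta|\le\pi}\phi^2\varrho_2\,\frac{d\theta}{2\pi}+\frac{16}N\le\frac{32}{\pi N^2\vartheta}+\frac{16}N .$$

For $x+y\ge-1$,

$$(\sqrt{1+x+y}-1)^2\le\min\{|x+y|,(x+y)^2\}\le2|x|+4y^2 .$$

Apply this to the centered parts of $\epsilon\,\mathcal U$ and choose $\vartheta=\sqrt{32\epsilon/N^3}$. Then

$$d^2\le\frac{4\epsilon N\vartheta}{\pi}+\frac{128\epsilon^2}{\pi N^2\vartheta}+\frac{64\epsilon^2}N\le\frac{47\,\epsilon^{3/2}}{\sqrt N}.$$

Equation (21) now gives Eq. (8) and completes the proof of Result 3.
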